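\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[subsection]{Example}
\newtheorem{rem}[subsection]{Remark}

\newcommand{\ga}{\alpha}
\newcommand{\gb}{\beta}
\newcommand{\gl}{\lambda}
\newcommand{\gm}{\mu}
\newcommand{\gk}{\kappa}
\newcommand{\ep}{\epsilon}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\bw}{\mathbf{w}}
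\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\ssyt}{\mathrm{SSYT}_{\gl,\gm}}
\newcommand{\ssvt}{\mathrm{SSVT}_{\gl,\gm}}
\newcommand{\flim}{^{\mathrm{lim}}}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

\title{Jets of Schubert Varieties in the Equivariant K-Theory\\
and Equivariant Cohomology of the Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For each $m\geq1$, the points over $\bC[\ep]/(\ep^m)$ of a Schubert
variety in the Grassmannian have a principal component. We express
the restriction of its class to each fixed point as a positive sum
over $m$-tuples of tableaux, in $T$-equivariant K-theory and in
cohomology equivariant for both $T$ and loop rotation. The case $m=1$
is a theorem of Kreiman. The main step shows that the principal
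component is a flat limit of the $m$-th Cartesian power of the
Schubert variety. As a consequence, for determinantal and one-sided
ladder determinantal varieties, passing to the principal component
raises the Hilbert series to the $m$-th power.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{s.intro}

Fix an integer $m\geq1$ and put $R=\bC[\ep]/(\ep^m)$. The $R$-valued
points of an irreducible complex variety $X$ form its jet scheme
$JX$. The jets centered at smooth points of $X$ are dense in one
irreducible component of $JX$, the principal component. We give it
the reduced structure and call it $X^{(m)}$.

The variety $JGr_{d,n}$ of rank $d$ direct summands of $R^n$ is a
tower of affine bundles over the Grassmannian $Gr_{d,n}$, so the two
have the same equivariant K-theory and cohomology. The diagonal torus
$T\subset GL_n(\bC)$ acts on $JGr_{d,n}$, and so does the group
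$\bC^*$ of loop rotations, which rescale $\ep$. The fixed points of
$T$ are the constant jets at the coordinate subspaces $e_\gb$. A
Schubert variety $X_\ga$ therefore has classes
\[
[X_\ga^{(m)}]_K\in K_T^*(Gr_{d,n}),\qquad
[X_\ga^{(m)}]_H\in H_{T\times\bC^*}^*(Gr_{d,n}),
\]
and these are determined by their restrictions
\[
[X_\ga^{(m)}]_K|_{e_\gb}\in\bC[t_1^{\pm1},\ldots,t_n^{\pm1}],\qquad
[X_\ga^{(m)}]_H|_{e_\gb}\in\bC[t_1,\ldots,t_n,h].
\]
We compute these restrictions for all $m$, $\ga$ and $\gb$.

For $m=1$ they are the restrictions of the Schubert classes, which
Kreiman \cite{Kr} expressed in terms of semistandard set-valued
tableaux. That case is now well understood. There are subword
formulas for every $G/P$ \cite{AJS,Bi,Gr,Wi}, excited Young diagram
formulas for the classical cominuscule spaces \cite{IN,GK}, and a
rule for all structure constants of $K_T^*(Gr_{d,n})$ \cite{PY}. The
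restriction problem has also been studied in hyperbolic cohomology
\cite{LZZ} and for conormal varieties \cite{KZJ}. None of these works
treats jets.

\subsection*{Positivity}

Kreiman's formulas are sums of products of terms $t_b/t_a-1$ or
$t_b-t_a$ with $b>a$. Ours have the same property. In K-theory the
answer is the $m$-th power of Kreiman's. In cohomology it is a
deformation of the $m$-th power: one expands that power and replaces
each $(t_b-t_a)^k$ by a rising factorial with step $h$. We do not know
a positive formula in K-theory which also records loop rotation.

\subsection*{Jets of Determinantal Varieties}

Near $e_\gb$, a Schubert variety is the product of an affine space
and a one-sided ladder determinantal variety, and all such varieties
occur in this way \cite{RRW}. The jet scheme of a local complete
intersection with rational singularities is an irreducible local
complete intersection \cite{Mu}. Jet schemes of determinantal
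varieties, on the other hand, are usually reducible \cite{KS,Do}, so
the obvious equations do not define the principal component.

For matrices of rank at most one and $m=2$, Jonov \cite{Jo} proved
that the principal component is Cohen--Macaulay. Ghorpade, Jonov and
Sethuraman \cite{GJS} found that its Hilbert series is the square of
that of the determinantal variety. Some cases with $m=3$ are computed
in \cite{CXZ}, and the arc spaces, where $m=\infty$, are studied in
\cite{DN,LS}. We extend the theorem of \cite{GJS} to all ranks, all
$m$, and all one-sided ladders.

\subsection*{Flat Degeneration}

When $m$ points of a line collide, $X^m$ degenerates to a subscheme
$X\flim$ of $JX$ containing $X^{(m)}$. This is a geometric form of
the fusion product of Feigin and Loktev \cite{FL}. In general $X\flim$
has extra components, even for Schubert varieties in other $G/P$
(Remark \ref{r.fail}). We prove that $X_\ga\flim=X_\ga^{(m)}$ as
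schemes, which gives the formula in K-theory. To bring in loop
rotation, we show that this degeneration commutes, on the level of
cycles, with the Gr\"obner degeneration used in \cite{Kr}.

\subsection*{Whittaker Complexes}

The equality $X_\ga\flim=X_\ga^{(m)}$ reduces to a lower bound for the
dimension of a space of tensors built from a nilpotent matrix. When
the ladder is a rectangle, these are all the invariants of the
centralizer of the matrix. This is Vust's theorem, which rests on the
normality of nilpotent orbit closures \cite{KP}. A general ladder
singles out a subspace of the invariants, and we bound its dimension
using Whittaker complexes on the affine Grassmannian. Such complexes
were studied by Arkhipov and Bezrukavnikov \cite{AB}, and our choice
of character is suggested by the parabolic version of Achar, Cooney
and Riche \cite{ACR}. The parity arguments are of the kind found in
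\cite{JMW}. The two theorems which we quote for this part are the
derived Satake equivalence \cite{BF} and Weyman's equations for a
nilpotent orbit closure \cite{We}.

\vspace{1em}

Section \ref{s.results} contains the formulas, and Section
\ref{s.limits} the general properties of $X\flim$. In Section
\ref{s.class} we deduce the formulas from the equality
$X_\ga\flim=X_\ga^{(m)}$. Section \ref{s.walks} reduces this equality
to the lower bound, which is proved in Section \ref{s.lower}.

\section{Statement of Results}\label{s.results}

We follow the notation of \cite{Kr}. Let $0<d<n$, and let $\ga$ and
$\gb$ be $d$-element subsets of $\{1,\ldots,n\}$. We write $\gb(i)$
for the $i$-th smallest element of $\gb$, and $\gb'$ for the
complement of $\gb$. Let $e_\gb\subset\bC^n$ be the span of the basis
vectors $e_b$, $b\in\gb$. The \textbf{Schubert variety} $X_\ga$
consists of the $E\in Gr_{d,n}$ such that
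\begin{equation}\label{e.schubert}
\dim\bigl(E\cap\langle e_{k+1},\ldots,e_n\rangle\bigr)\geq
\#\{i\in\ga\mid i>k\}\quad\text{for all }k.
\end{equation}
It is the closure of the orbit of $e_\ga$ under the group $B$ of
lower triangular matrices. Define partitions
\[
\gl=(\ga(d)-d,\ldots,\ga(1)-1),\qquad
\gm=(\gb(d)-d,\ldots,\gb(1)-1).
\]
The codimension of $X_\ga$ is $|\gl|$. For a box $c=(i,j)$ of the
Young diagram $D_\gm$, put
\[
a(c)=\gb'(j),\qquad b(c)=\gb(d+1-i),\qquad
\theta_c=t_{b(c)}-t_{a(c)},\qquad \chi_c=t_{b(c)}/t_{a(c)}.
\]
The map $c\mapsto(a(c),b(c))$ identifies $D_\gm$ with the set of pairs
$(a,b)\in\gb'\times\gb$ such that $a<b$.

A \textbf{semistandard set-valued tableau} of shape $\gl$ places a
nonempty finite set of positive integers in each box of $D_\gl$, so
that every choice of one entry per box is weakly increasing along
rows and strictly increasing down columns. To an entry $x$ in box
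$(i,j)$ we attach the box $\Box(x)=(x,x+j-i)$. The tableau is
\textbf{on} $\gm$ if $\Box(x)\in D_\gm$ for all its entries $x$. Let
$\ssvt$ be the set of such tableaux, and $\ssyt$ the subset of those
with one entry per box. For $P\in\ssyt$, let
$D(P)=\{\Box(x)\mid x\in P\}$, a set of $|\gl|$ boxes. For
$P_1,\ldots,P_m\in\ssyt$, the \textbf{multiplicity} of $c\in D_\gm$ is
\[
m_c(P_1,\ldots,P_m)=\#\{i\mid c\in D(P_i)\}.
\]
Finally, put $(\theta)_k=\theta(\theta+h)\cdots(\theta+(k-1)h)$, with
$(\theta)_0=1$.

\begin{thm}\label{t.main}
For all $m\geq1$ and all $\ga$, $\gb$,

\vspace{.5em}
\noindent (i) $\displaystyle
[X_\ga^{(m)}]_K|_{e_\gb}=(-1)^{m|\gl|}
\sum_{S_1,\ldots,S_m\in\ssvt}\ \prod_{i=1}^m\ \prod_{x\in S_i}
\bigl(\chi_{\Box(x)}-1\bigr)$.

\vspace{.5em}
\noindent (ii) $\displaystyle
[X_\ga^{(m)}]_H|_{e_\gb}=
\sum_{P_1,\ldots,P_m\in\ssyt}\ \prod_{c\in D_\gm}
(\theta_c)_{m_c(P_1,\ldots,P_m)}$.
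\end{thm}

\noindent The case $m=1$ is \cite[Proposition 2.2]{Kr}, which we use
in the proof.

\begin{ex}
In $Gr_{2,4}$, let $\ga=\{1,3\}$ and $\gb=\{3,4\}$. Then $\gl=(1)$,
$\gm=(2,2)$, and the sets $D(P)$ are $\{(1,1)\}$ and $\{(2,2)\}$. Thus
\[
[X_\ga^{(m)}]_H|_{e_\gb}
=\sum_{k=0}^m\binom mk(t_4-t_1)_k\,(t_3-t_2)_{m-k}
=(t_3+t_4-t_1-t_2)_m .
\]
This is the class of the complete intersection cut out by the $m$
coefficients of a $2\times2$ determinant over $R$.
\end{ex}

\begin{ex}
In $Gr_{2,5}$, let $\ga=\{1,4\}$ and $\gb=\{4,5\}$. Then $\gl=(2)$,
$\gm=(3,3)$, and the tableaux are $11$, $12$, $22$. For $m=2$,
\begin{align*}
[X_\ga^{(2)}]_H|_{e_\gb}={}&(\theta_{11})_2(\theta_{12})_2
+(\theta_{11})_2(\theta_{23})_2+(\theta_{22})_2(\theta_{23})_2\\
&+2(\theta_{11})_2\,\theta_{12}\theta_{23}
+2\theta_{11}\theta_{22}(\theta_{23})_2
+2\theta_{11}\theta_{12}\theta_{22}\theta_{23},
\end{align*}
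where $\theta_{ij}=t_{6-i}-t_j$.
\end{ex}

\begin{cor}\label{c.det}
Let $Y$ be the variety of $p\times p'$ matrices of rank at most $r$,
or more generally any of the ladder determinantal varieties
(\ref{e.ladder}) below. Give all coordinates on the jet space degree
one. Then the Hilbert series of $Y^{(m)}$ is the $m$-th power of the
Hilbert series of $Y$. In the first case, $Y^{(m)}$ has rational
singularities, and it is Gorenstein if and only if $Y$ is.
\end{cor}

\section{Jets and Flat Limits}\label{s.limits}

Let $X$ be an irreducible quasi-projective variety, and put
$f_z=\ep^m-z^m$. Let $\cJ X$ be the scheme over the $z$-line whose
fiber at $z$ is the scheme of $\bC[\ep]/(f_z)$-valued points of $X$.
It is a Weil restriction, so $\cJ$ preserves products, open and closed
immersions, and smoothness \cite[\S7.6]{BLR}. The fiber at $0$ is
$JX$. Let $\zeta$ be a primitive $m$-th root of unity. Evaluation at
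$\ep=\zeta^iz$, $i=1,\ldots,m$, identifies the part of $\cJ X$ over
$z\neq0$ with $X^m\times\bC^*$. Take the closure of this part, with
its reduced structure. The scheme-theoretic fiber of the closure at
$z=0$ is the \textbf{flat limit} $X\flim$.

If $X$ is closed in a vector space, then the fiber at $z\neq0$
consists of the vector-valued polynomials $y(\ep)$ of degree less
than $m$ such that $y(\zeta^iz)\in X$ for all $i$.

\begin{lem}\label{l.limit}
(i) $X^{(m)}$ is a closed subscheme of $X\flim$.

\noindent (ii) If $X'\subset X$ is open, then $(X')^{(m)}$ and
$(X')\flim$ are the parts of $X^{(m)}$ and $X\flim$ over $X'$. Both
constructions commute with taking the product with an affine space.

\noindent (iii) Let $X$ be a closed cone in a representation of a
reductive group $H$, stable under $H$. Then
$\bC[X\flim]\cong\bC[X]^{\otimes m}$ as graded $H$-modules.

\noindent (iv) If $\Phi:\bA^k\to X$ is dominant, then $X^{(m)}$ is the
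closure of the image of $J\Phi$.
\end{lem}

\begin{proof}
Part (ii) follows from the properties of $\cJ$. If $X$ is smooth, then
$\cJ X$ is smooth over the line, so $X\flim=JX$. Applying this to the
smooth locus gives (i). In (iii), each graded piece of the coordinate
ring of the closure is a finitely generated torsion-free
$\bC[z]$-module. Its isotypic components are therefore free, and its
fibers at $0$ and $1$ are isomorphic $H$-modules. In (iv), $\Phi$
restricts to a smooth surjection from a dense open subset of $\bA^k$
onto a smooth open subset of $X$. A smooth surjection is surjective
on jets, and $J\bA^k$ is irreducible.
\end{proof}

Call a point of $X$ \textbf{good} if $X\flim=X^{(m)}$ over some
neighborhood of it. The good points form an open set, stable under
all automorphisms of $X$.

\begin{rem}\label{r.fail}
Let $X\subset\bC^{20}$ be the cone over $Gr_{3,6}$. It is an open
subset of a Schubert variety in $E_6/P_2$, namely the union of the
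lines through a point. Take $m=2$. For $v_1,v_2\in X$, the polynomial
$(z+\ep)v_1+(z-\ep)v_2$ takes values in $X$ at $\ep=\pm z$, and it
tends to $\ep(v_1-v_2)$ as $z\to0$. The secant variety of $Gr_{3,6}$
fills $\mathbb{P}^{19}$, so $X\flim$ contains $\ep\,\bC^{20}$. This is
a second component of dimension $20$, and
$\deg X^{(2)}<(\deg X)^2$. Thus Corollary \ref{c.det} does not extend
to Schubert varieties in every $G/P$.
\end{rem}

\section{The Class of a Principal Component}\label{s.class}

If $D_\gl\not\subset D_\gm$, then $e_\gb\notin X_\ga$, there are no
tableaux, and both sides of each formula are zero. We assume from now
on that $D_\gl\subset D_\gm$.

\subsection*{Reduction to a Ladder Determinantal Variety}

The standard chart $\cO_\gb\subset Gr_{d,n}$ consists of the column
spans of the $n\times d$ matrices whose rows indexed by $\gb$ form the
identity matrix. The other entries $y_{ab}$, $(a,b)\in\gb'\times\gb$,
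are coordinates on it. Let $y_{[k]}$ be the matrix
$(y_{ab})_{a\leq k<b}$. On $\cO_\gb$, condition (\ref{e.schubert})
says that
\[
\rank y_{[k]}\leq r_k,\quad\text{where}\quad
r_k=\#\{i\in\ga\mid i\leq k\}-\#\{i\in\gb\mid i\leq k\}.
\]
Only the coordinates $y_c=y_{a(c)b(c)}$, $c\in D_\gm$, occur here. Let
$\bA$ be the affine space with these coordinates. Then
$X_\ga\cap\cO_\gb$ is the product of an affine space and
\begin{equation}\label{e.ladder}
Y=\{y\in\bA\mid \rank y_{[k]}\leq r_k\text{ for all }k\}.
\end{equation}
Hence the restrictions in Theorem \ref{t.main} are the classes of
$Y^{(m)}$ in the affine space $J\bA$.

We write the points of $J\bA$ as $y_c=\sum_{j<m}y_c^{(j)}\ep^j$. Our
sign conventions are that the hyperplane $y_c^{(j)}=0$ has class
$1-\chi_c$ in K-theory and $\theta_c+jh$ in cohomology. The next lemma
is proved in Sections \ref{s.walks} and \ref{s.lower}.

\begin{lem}\label{l.key}
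$Y\flim=Y^{(m)}$ as schemes.
\end{lem}

\begin{proof}[Proof of Theorem \ref{t.main}(i)]
The weights $\chi_c$ are nonconstant monomials in the $t_{k+1}/t_k$,
so the $T$-characters below are power series in these variables. The
K-class of a $T$-stable subvariety of $\bA$ or $J\bA$ is the character
of its coordinate ring divided by that of the ambient space
\cite[\S3]{Kr}. By Lemmas \ref{l.key} and \ref{l.limit}(iii),
\[
[Y^{(m)}]_K=\frac{\Char\bC[Y^{(m)}]}{\Char\bC[J\bA]}
=\left(\frac{\Char\bC[Y]}{\Char\bC[\bA]}\right)^m=[Y]_K^m .
\]
Now substitute the formula for $m=1$.
\end{proof}

\subsection*{Reduction to a Sum of Coordinate Subspaces}

Place $y_c$ in the box $c$ of $D_\gm$. Then $y_{[k]}$ fills the upper
left rectangle with $i_k=\#\{b\in\gb\mid b>k\}$ rows and
$j_k=\#\{a\in\gb'\mid a\leq k\}$ columns. For $P\in\ssyt$, let
$W_P\subset\bA$ be the subspace on which $y_c=0$ for all $c\in D(P)$.
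We use the following result of \cite{KR,KL}, in the form given in
\cite{KMY,Kr}. The minors of size $r_k+1$ of the matrices $y_{[k]}$
form a Gr\"obner basis for the ideal of $Y$, for any term order which
selects the main diagonal of each minor. The initial ideal is the
radical ideal of the union of the $W_P$, and these subspaces are
distinct.

For $v\in\bC^*$, let $\sigma(v)$ be the automorphism of $\bA$ which
multiplies the entry in box $(i,j)$ by $v^{ij}$. By the rearrangement
inequality, the main diagonal is the only term of greatest weight in
each minor. Therefore the varieties $\sigma(v)Y$ extend to a flat
family $\cY$ over the $v$-line, whose fiber at $0$ is the reduced
scheme $\bigcup_PW_P$. The group $\sigma$ also acts on $J\bA$, where
it commutes with $T\times\bC^*$.

For integers $0\leq o_c\leq m$, $c\in D_\gm$, let
$E(o)\subset J\bA$ be the subspace on which $\ep^{o_c}$ divides $y_c$
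for all $c$. It has codimension $\sum_co_c$ and cohomology class
$\prod_c(\theta_c)_{o_c}$. Write $E(P_1,\ldots,P_m)$ for the subspace
with $o_c=m_c(P_1,\ldots,P_m)$.

\begin{lem}\label{l.cycle}
As $v\to0$, the cycle $\sigma(v)Y^{(m)}$ specializes to
\[
\sum_{P_1,\ldots,P_m\in\ssyt}[E(P_1,\ldots,P_m)].
\]
\end{lem}

\begin{proof}
Identify $J\bA$ with the space of $\bA$-valued polynomials of degree
less than $m$. Let $\cZ\subset J\bA\times\bA^2$ be the closure of
\[
\{(y,v,z)\mid vz\neq0,\ y(\zeta^iz)\in\sigma(v)Y\text{ for all }i\}.
\]
It is a variety of dimension $m\dim Y+2$. We first show that its
fiber over $(v,z)=(0,0)$ has dimension at most $m\dim Y$.

The diagonal $j-i=k-d$ of $D_\gm$ has length $\ell_k=\min(i_k,j_k)$,
and if it is nonempty it ends at $(i_k,j_k)$. Replacing $\gb$ by $\ga$
lowers both $i_k$ and $j_k$ by $r_k$. So the same diagonal of $D_\gl$
has length $\ell_k-r_k$, and $\sum_k(\ell_k-r_k)=|\gl|$. Let $M_k(y)$
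be the square submatrix of $y_{[k]}$ having this diagonal of $D_\gm$
as its main diagonal. On $Y$ it has corank at least $\ell_k-r_k$.
Multiplying $\det M_k(\sigma(v)^{-1}y)$ by a power of $v$ gives a
polynomial $\Delta_k(y,v)$, such that $\Delta_k(y,0)$ is the product
of the $y_c$ along the diagonal.

If a square matrix of polynomials in $\ep$ has corank at least $g$ at
a point, then its determinant vanishes there to order at least $g$.
Let $\mathbf{1}\in\bA$ have all entries equal to $1$. At the points of
$\cZ$ with $vz\neq0$, it follows that
\[
f_z^{\,\ell_k-r_k}\quad\text{divides}\quad
\Delta_k\bigl(y(\ep)+f_z\mathbf{1},v\bigr)\quad\text{in }\bC[\ep].
\]
Since $f_z$ is monic, this is a closed condition, so it holds on all
of $\cZ$. At a point $(y,0,0)\in\cZ$, let $o_c\leq m$ be the order of
vanishing of $y_c+\ep^m$ at $\ep=0$. Summing over all diagonals, we
get $\sum_co_c\geq m|\gl|$. Thus $y$ lies in one of finitely many
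subspaces $E(o)$ of dimension at most $m\dim Y$, as claimed.

Consequently the Cartier divisors $v=0$ and $z=0$ of $\cZ$ have no
common component. Intersecting them in either order gives the same
cycle \cite[Theorem 2.4]{Fu}.

Over $v\neq0$, the divisor $z=0$ is the family $\sigma(v)Y\flim$. By
Lemma \ref{l.key}, its cycle is the closure of the family
$\sigma(v)Y^{(m)}$, with multiplicity one. Intersecting with $v=0$
gives the specialization in the statement.

Over $z\neq0$, the variety $\cZ$ is the product of $\bC^*$ and the
$m$-th fiber power of $\cY$, because that fiber power is flat over the
$v$-line. So the divisor $v=0$ has one component, of multiplicity one,
for each tuple $(P_1,\ldots,P_m)$. The component is defined by the
conditions
\[
\prod_{i:\,c\in D(P_i)}(\ep-\zeta^iz)\quad\text{divides}\quad y_c,
\qquad c\in D_\gm .
\]
It is a vector bundle over the $z$-line, and its fiber at $z=0$ is
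$E(P_1,\ldots,P_m)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}(ii)]
The family $\sigma(v)Y^{(m)}$ is stable under $T\times\bC^*$, which
acts trivially on $v$. So $Y^{(m)}$ has the same equivariant class as
the cycle in Lemma \ref{l.cycle}.
\end{proof}

\section{From Jets to Walks on Partitions}\label{s.walks}

Here we deduce Lemma \ref{l.key} from an estimate in multilinear
algebra.

\subsection*{Reduction to Equal Ranks}

Fix $r\geq1$. Let $\bw=w_1\cdots w_n$ be a word in the letters $+$ and
$-$. An \textbf{arc} of $\bw$ is a pair $a<b$ with $w_a=+$ and
$w_b=-$. Take a coordinate $y_{ab}$ for each arc, define $y_{[k]}$ as
before, and put
\[
Y_\bw=\{y\mid\rank y_{[k]}\leq r\text{ for all }k\}.
\]

\begin{lem}\label{l.param}
$Y_\bw$ is the closure of the set of points $y_{ab}=u_a\cdot u_b$,
where $u_1,\ldots,u_n\in\bC^r$ and the dot is the standard bilinear
form.
\end{lem}

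\begin{proof}
These points lie in $Y_\bw$. Conversely, let $y\in Y_\bw$, and let
$U_k$ be the span of the vectors $(y_{ab})_{b>k}$, $a\leq k$. Dropping
the coordinate $b=k+1$, if there is one, gives a map
$g_k:U_k\to U_{k+1}$. We have
\[
y_{ab}=\phi_b(g_{b-2}\cdots g_a\,u_a),
\]
where $u_a=(y_{ab})_{b>a}\in U_a$ and $\phi_b$ is the coordinate $b$
on $U_{b-1}$. Embed each $U_k$ in $\bC^r$, and extend the $g_k$ and
$\phi_b$ to $\bC^r$. After a small perturbation the $g_k$ are
invertible, and they can then be absorbed into the $u_a$ and $\phi_b$.
\end{proof}

\begin{lem}\label{l.equal}
$Y_\bw\flim=Y_\bw^{(m)}$ for all $r$ and $\bw$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{l.key}, assuming Lemma \ref{l.equal}]
In $Gr_{2d,n+2d}$, consider the subsets
\begin{gather*}
\tilde\ga=\{1,\ldots,d\}\cup(\ga+d),\qquad
\tilde\gb=\{1,\ldots,d\}\cup(\gb+d),\\
\gamma=(\ga+d)\cup\{n+d+1,\ldots,n+2d\}.
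\end{gather*}
For the pair $(\tilde\ga,\gamma)$ we have $r_k=\min(k,d,n+2d-k)$. The
rank of $y_{[k]}$ never exceeds $k$ or $n+2d-k$. So
$X_{\tilde\ga}\cap\cO_\gamma$ is the product of an affine space and a
variety $Y_\bw$ with $r=d$, and all its points are good.

Since $\gamma(i)\geq\tilde\gb(i)$ for all $i$, the point $e_\gamma$ is
in the closure of the orbit $Be_{\tilde\gb}$. This orbit therefore
meets $\cO_\gamma$, and $e_{\tilde\gb}$ is a good point of
$X_{\tilde\ga}$. The pairs $(\tilde\ga,\tilde\gb)$ and $(\ga,\gb)$
give the same variety (\ref{e.ladder}). By Lemma \ref{l.limit}(ii),
the origin is a good point of $Y$. As $Y$ is a cone, all its points
are good.
\end{proof}

\subsection*{Tensors and Walks}

Put $N=mr$ and $V=\bC^N$. Let $V_\bw$ be the tensor product with a
factor $V$ for each $+$ of $\bw$ and a factor $V^*$ for each $-$, in
order. A \textbf{matching} of $\bw$ is a partition of
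$\{1,\ldots,n\}$ into arcs. Given a matching and an element of
$\End V=V\otimes V^*$ for each of its arcs, we obtain an element of
$V_\bw$ by taking the tensor product. For $\x\in\End V$, let
$A_\bw(\xi)\subset V_\bw$ be the span of these elements, over all
matchings and all choices of a power of $\xi$ on each arc.

A \textbf{walk} for $\bw$ is a sequence $\nu^0,\ldots,\nu^n$ of
$m$-tuples of partitions with at most $r$ rows. We require that
$\nu^0$ and $\nu^n$ consist of empty partitions, and that $\nu^k$ is
obtained from $\nu^{k-1}$ by adding a box if $w_k=+$ and by removing a
box if $w_k=-$. Let $p(\bw)$ be the number of walks.

Let $\xi_1\in\End V$ be diagonalizable, with $m$ eigenvalues of
multiplicity $r$. Let $\xi_0\in\End V$ be nilpotent, with $r$ Jordan
blocks of size $m$.

\begin{lem}\label{l.upper}
$\dim A_\bw(\xi_1)\leq p(\bw)$.
\end{lem}

\begin{proof}
The centralizer of $\xi_1$ is $H=(GL_r)^m$. Put $M_0=\bC$. Let $M_k$
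be the sum of the polynomial irreducible $H$-submodules of
$M_{k-1}\otimes V$ if $w_k=+$, and of $M_{k-1}\otimes V^*$ if $w_k=-$.
By Pieri's rule, $\dim M_n^H=p(\bw)$.

Consider a spanning tensor of $A_\bw(\xi_1)$. It is $H$-invariant.
Among its first $k$ factors, every $V^*$ is paired with a $V$ in an
invariant vector. So the tensor lies in the product of a polynomial
submodule of the first $k$ factors with the remaining factors. This
holds for all $k$, so the tensor lies in $M_n^H$.
\end{proof}

\noindent The opposite estimate, at the nilpotent matrix, is the
subject of Section \ref{s.lower}.

\begin{lem}\label{l.lower}
$\dim A_\bw(\xi_0)\geq p(\bw)$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{l.equal}]
Let $K_\bw$ be the kernel of the surjection
$\bC[Y_\bw\flim]\to\bC[Y_\bw^{(m)}]$. Grade these rings by
$\mathbb{N}^n$, giving $y_{ab}^{(j)}$ degree one at the positions $a$
and $b$. Call the component of degree $(1,\ldots,1)$ multilinear. We
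first show that the multilinear component of $K_\bw$ is zero.

By Lemma \ref{l.param}, $\bC[Y_\bw]^{\otimes m}$ is the algebra
generated by the functions $u_a\cdot\pi_iu_b$ of vectors
$u_1,\ldots,u_n\in(\bC^r)^m$, where $\pi_i$ is the projection onto the
$i$-th summand. The $\pi_i$ have the same span as the powers of
$\xi_1$. So the multilinear component of this algebra is
$A_\bw(\xi_1)$.

By Lemmas \ref{l.param} and \ref{l.limit}(iv), $\bC[Y_\bw^{(m)}]$ is
the algebra generated by the coefficients of the $u_a\cdot u_b$, where
now $u_1,\ldots,u_n\in R^r$. Identify $R^r$ with $V$, so that $\ep$
acts as $\xi_0$. The coefficient of $\ep^{m-1}$ in the dot product is
a nondegenerate form $\langle\ ,\ \rangle$ on $V$, and
\begin{equation}\label{e.coeff}
y_{ab}^{(j)}=\langle u_b,\xi_0^{\,m-1-j}u_a\rangle .
\end{equation}
So the multilinear component of this algebra is $A_\bw(\xi_0)$. By
Lemma \ref{l.limit}(iii), that of $K_\bw$ has dimension
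$\dim A_\bw(\xi_1)-\dim A_\bw(\xi_0)$. It is zero by Lemmas
\ref{l.upper} and \ref{l.lower}.

The two descriptions by generators also show that the dimension of a
component of $K_\bw$ is unchanged if we delete from $\bw$ positions
at which the degree is zero. Now fix $k\geq1$, and let $\bw'$ be
obtained from $\bw$ by repeating each letter $k$ times. The part of
$K_{\bw'}$ of total degree $k$ in the $y_{ab}^{(j)}$ is a polynomial
representation of $(GL_k)^n$, of degree at most $k$ in each factor. A
nonzero representation of this kind has a weight whose entries are
all $0$ or $1$. But each such weight space has the dimension of the
multilinear component for a subword of $\bw'$, which is zero. Thus
$K_{\bw'}$ vanishes in total degree $k$. Since $\bw$ is a subword of
$\bw'$, so does $K_\bw$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c.det}]
The statement on Hilbert series follows from Lemmas \ref{l.key} and
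\ref{l.limit}(iii). The variety of $p\times p'$ matrices of rank at
most $r$ is $Y_\bw$, where $\bw$ has $p$ letters $+$ followed by $p'$
letters $-$. Let $\cN$ be the closure of the conjugacy class of
$\xi_0$. By \cite{Pr}, the ring of $GL(V)$-invariant functions on
$\cN\times V^p\times(V^*)^{p'}$ is generated by the functions
$\phi_b(\xi^ju_a)$. Restriction to $\xi=\xi_0$ is injective on
invariants, so by (\ref{e.coeff}) this ring is $\bC[Y^{(m)}]$. Since
$\cN$ is normal with rational singularities \cite{KP}, so is $Y^{(m)}$
\cite{Bo}. A standard graded Cohen--Macaulay domain is Gorenstein
exactly when the numerator of its Hilbert series is palindromic
\cite{St}. A polynomial with nonnegative coefficients is palindromic
if and only if its $m$-th power is.
\end{proof}

\section{Bounding $A_\bw(\xi_0)$ from Below}\label{s.lower}

It remains to prove Lemma \ref{l.lower}. We construct a linear map on
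$A_\bw(\xi_0)$ whose image contains a space of dimension $p(\bw)$.

\subsection*{Lattices and the Satake Functor}

Put $\cO=\bC[[s]]$, and let $\cL$ be the affine Grassmannian of
$\cO$-lattices in $\bC((s))^N$. For $\gk\in\mathbb{Z}^N$, let
$L_\gk=s^{\gk_1}\cO\oplus\cdots\oplus s^{\gk_N}\cO$. Let
$\delta_1,\ldots,\delta_N$ be the standard basis of $\mathbb{Z}^N$.
Write $L\lessdot L'$ if $L\subset L'$ and $\dim L'/L=1$. The lattices
contained in $L_0$ form a closed subset $\cL^+$, and $L_\gk\in\cL^+$
exactly when $\gk\geq0$ entrywise.

By a \textbf{complex} we mean an object of the bounded derived
category of holonomic $D$-modules on $\cL$, with finite-dimensional
support. For a map $f$ from a variety $Z$ to $\cL$, let $H(Z,\cF)$ be
the cohomology of the direct image of $f^!\cF$ to a point. If $Z'$ is
closed in $Z$, there is a long exact sequence
\begin{equation}\label{e.les}
\cdots\to H(Z',\cF)\to H(Z,\cF)\to H(Z\setminus Z',\cF)\to\cdots .
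\end{equation}
The \textbf{costalk} of $\cF$ at $\gk$ is $\cF_\gk=H(\{L_\gk\},\cF)$.
If $f$ is constant with value $L_\gk$, then
$H(Z,\cF)=\cF_\gk\otimes H^{BM}_{-*}(Z)$. Put
$\tau\cF=\iota_*\iota^!\cF$, where $\iota$ is the inclusion of
$\cL^+$. The natural map $\tau\cF\to\cF$ is an isomorphism on costalks
at $\gk\geq0$, and the other costalks of $\tau\cF$ are zero.

Let $\cC$ be the following monoidal category. Its objects are the
finite-dimensional rational representations of $GL(V)$. A morphism
$M\to M'$ is an equivariant polynomial map $\End V\to\Hom(M,M')$, and
morphisms are composed and tensored pointwise. We quote two theorems.

\begin{itemize}
\item[(S)] (Bezrukavnikov--Finkelberg \cite[Theorems 4 and 5]{BF}; see
also \cite[\S12]{AG}.) The geometric Satake equivalence extends to a
monoidal functor $\cS$ from $\cC$ to the $GL_N(\cO)$-equivariant
derived category of $\cL$, taken with convolution and with morphisms
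of all degrees. It identifies the morphisms $M\to M'$ which are
homogeneous of degree $j$ with $\Hom(\cS(M),\cS(M')[2j])$.

\item[(W)] (Weyman \cite{We}; see also \cite{MWY}.) The ideal of the
variety $\cN=\{\xi\in\End V\mid\xi^m=0\}$ is generated by the entries
of $\xi^m$ and by $\tr\xi,\ldots,\tr\xi^N$.
\end{itemize}

\noindent Since $N=mr$, the conjugacy class of $\xi_0$ is dense in
$\cN$.

Through the Riemann--Hilbert correspondence, the objects $\cS(M)$ act
on complexes by convolution on the right. Put $\sP\cF=\cF*\cS(V)$ and
$\sQ\cF=\cF*\cS(V^*)$. The objects $\cS(V)$ and $\cS(V^*)$ are the
intersection complexes of the projective spaces $\{L\lessdot L_0\}$
and $\{L\gtrdot L_0\}$. By base change,
\begin{equation}\label{e.PQ}
\begin{aligned}
(\sP\cF)_\gk&=H(\{L\gtrdot L_\gk\},\cF)[1-N],\\
(\sQ\cF)_\gk&=H(\{L\lessdot L_\gk\},\cF)[1-N].
\end{aligned}
\end{equation}
If $\cF$ is supported on $\cL^+$, then so is $\sP\cF$.

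\begin{lem}\label{l.commute}
There are morphisms $c_j:\bC\to V^*\otimes V$ in $\cC$, of degree
$j=0,\ldots,N-1$, with the following property. For every complex $\cF$
supported on $\cL^+$, the map
\[
\sP\tau\sQ\cF\ \oplus\ \bigoplus_{j=0}^{N-1}\cF[-2j]
\longrightarrow\sP\sQ\cF
\]
given by $\tau\sQ\cF\to\sQ\cF$ and by the $\cF*\cS(c_j)$ is surjective
on costalks at all $\gk\geq0$.
\end{lem}

\begin{proof}
Let $i$ be the inclusion of the point $L_0$. The complex
$i^!\cS(V^*\otimes V)$ computes the cohomology of $\mathbb{P}^{N-1}$.
By the projective bundle formula, it is equivariantly isomorphic to
$\bigoplus_{j<N}\bC[-2j]$. By (S), the components of the adjunction
map $i_*i^!\cS(V^*\otimes V)\to\cS(V^*\otimes V)$ have the form
$\cS(c_j)$. This defines the $c_j$.

Let $\gk\geq0$. Since $\cF$ is supported on $\cL^+$, base change gives
\[
(\sP\sQ\cF)_\gk=H(Z,\cF)[2-2N],\qquad
Z=\{(L,L')\mid L\lessdot L'\gtrdot L_\gk,\ L\subset L_0\},
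\]
where $Z$ maps to $\cL$ by $(L,L')\mapsto L$. Consider the closed
subsets
\[
Z_1=\{L'\subset L_0\},\qquad Z_2=\{L=L_\gk\}\cong\mathbb{P}^{N-1}.
\]
Up to the shift, the map in the statement is
\[
H(Z_1,\cF)\oplus H(Z_2,\cF)\to H(Z,\cF).
\]
If $L\neq L_\gk$, then $L'=L+L_\gk\subset L_0$. Hence $Z=Z_1\cup Z_2$,
and $U=Z\setminus Z_1$ is the complement of a linear subspace of
$Z_2$. The restriction $H^{BM}_*(Z_2)\to H^{BM}_*(U)$ is surjective,
and therefore so is $H(Z_2,\cF)\to H(U,\cF)$. The lemma follows from
(\ref{e.les}) for $Z_1\subset Z$.
\end{proof}

\subsection*{Whittaker Complexes}

Let $I$ be the group of all $g\in GL_N(\cO)$ such that $g(0)$ is upper
unitriangular. Each $I$-orbit in $\cL$ contains exactly one $L_\gk$.
Divide $\{1,\ldots,N\}$ into $m$ consecutive blocks of size $r$, and
define a homomorphism $\psi:I\to\bC$ by
\[
\psi(g)=\sum_{i,\,i+1\text{ in the same block}}g_{i,i+1}(0).
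\]
The stabilizer $I_\gk$ of $L_\gk$ is defined by the conditions
$g_{ij}\in s^{\gk_i-\gk_j}\cO$. So $\psi$ vanishes on $I_\gk$ exactly
when $\gk$ is strictly decreasing on each block. We then call $\gk$
\textbf{admissible}. Let $\rho\in\mathbb{Z}^N$ be equal to
$(r-1,\ldots,1,0)$ on each block. Subtracting $\rho$ identifies the
admissible $\gk\geq0$ with the $m$-tuples of partitions with at most
$r$ rows.

A complex is \textbf{Whittaker} if it is $I$-equivariant up to twist
by the exponential $D$-module $e^\psi$. Its costalk at an inadmissible
$\gk$ is zero, since $e^\psi$ is nontrivial on $I_\gk$. The functors
$\sP$, $\sQ$ and $\tau$ are defined by $I$-equivariant
correspondences, so they preserve Whittaker complexes. We say that a
Whittaker complex \textbf{has parity} $\varepsilon$ if all its
costalks lie in degrees congruent to $\varepsilon$ modulo $2$.

\begin{lem}\label{l.parity}
Let $\cF$ and $\cG$ be Whittaker complexes of parity $\varepsilon$.

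\noindent (i) $\tau\cF$ has parity $\varepsilon$, while $\sP\cF$ and
$\sQ\cF$ have parity $\varepsilon+N-1$. For admissible $\gk$,
\[
\dim(\sP\cF)_\gk=\sum_i\dim\cF_{\gk-\delta_i},\qquad
\dim(\sQ\cF)_\gk=\sum_i\dim\cF_{\gk+\delta_i}.
\]

\noindent (ii) If a morphism $\cF\to\cG$ is injective on all costalks,
or surjective on all costalks, then so are its images under $\sP$,
$\sQ$ and $\tau$.
\end{lem}

\begin{proof}
The statements about $\tau$ are clear. Let $\gk$ be admissible. For
$i\neq j$, exactly one of the root subgroups
$1+\bC s^{\gk_i-\gk_j}E_{ij}$ and $1+\bC s^{\gk_j-\gk_i}E_{ji}$ lies in
$I$. So the pro-unipotent group $I_\gk$ acts on $s^{-1}L_\gk/L_\gk$
through a maximal unipotent subgroup. Its orbits on the projective
space $\{L\gtrdot L_\gk\}$ are $N$ affine cells $C_i$, with
$L_{\gk-\delta_i}\in C_i$.

As $\psi$ vanishes on $I_\gk$, the complex $\cF$ is
$I_\gk$-equivariant without twist. Its $!$-restriction to $C_i$ is
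therefore constant, and
$H(C_i,\cF)=\cF_{\gk-\delta_i}[2\dim C_i]$, naturally in $\cF$. These
groups all have parity $\varepsilon$. If we attach the cells one at a
time, the sequences (\ref{e.les}) thus break into short exact
sequences. By (\ref{e.PQ}), $(\sP\cF)_\gk$ has a natural filtration
with quotients $\cF_{\gk-\delta_i}[2\dim C_i+1-N]$. This proves both
parts for $\sP$. For $\sQ$, use the hyperplanes in $L_\gk/sL_\gk$ in
the same way.
\end{proof}

Since $\rho$ is admissible, $\psi$ descends to a function on the orbit
$IL_\rho$. Let $\nabla$ be the $*$-extension of $e^\psi$ from this
orbit, shifted so that $\nabla_\rho=\bC$ lies in degree zero. It is a
Whittaker complex supported on $\cL^+$, and its other costalks are
zero. Define a functor $\Theta$ from $\cC$ to vector spaces by
\[
\Theta(M)=(\nabla*\cS(M))_\rho .
\]
We have $\Theta(\bC)=\bC$. For a morphism $g:\bC\to M$, that is, an
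equivariant polynomial map $\End V\to M$, put
\[
\eta(g)=\Theta(g)(1)\in\Theta(M).
\]
If $g$ is homogeneous of degree $j$, then $\eta(g)$ has cohomological
degree $2j$. Also $\eta(\phi\circ g)=\Theta(\phi)\,\eta(g)$.

\begin{lem}\label{l.factor}
If $g(\xi_0)=0$, then $\eta(g)=0$.
\end{lem}

\begin{proof}
Since $\Theta(\bC)$ lies in degree zero, $\eta(\tr\xi^j)=0$ for $j>0$.
Next consider $\Theta(V^*\otimes V)=(\sP\sQ\nabla)_\rho$, with $Z_1$
and $U$ as in the proof of Lemma \ref{l.commute}. No admissible
$\gk\geq0$ satisfies $\gk+\delta_i=\rho$. By Lemma \ref{l.parity}(i),
all costalks of $\tau\sQ\nabla$ and of $\sP\tau\sQ\nabla$ vanish, so
$H(Z_1,\nabla)=0$. Exactly $m$ entries of $\rho$ are zero, so $U$ is
the complement of a linear subspace of codimension $m$ in
$\mathbb{P}^{N-1}$. Hence
\[
\Theta(V^*\otimes V)=H^{BM}_{2N-2-*}(U)=H^*(U)=H^*(\mathbb{P}^{m-1}).
\]
This is zero in degree $2m$, so $\eta(\xi^m)=0$. We have shown that
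$\eta(g_0)=0$, where
\[
g_0=(\xi^m,\tr\xi,\ldots,\tr\xi^N):\bC\to M_0=(V^*\otimes V)\oplus
\bC^{\oplus N}.
\]

If $g(\xi_0)=0$, then $g$ vanishes on $\cN$. By (W),
$g(\xi)=\phi(\xi)g_0(\xi)$ for some polynomial map
$\phi:\End V\to\Hom(M_0,M)$. Applying the Reynolds operator, we may
take $\phi$ to be equivariant. Then
$\eta(g)=\Theta(\phi)\,\eta(g_0)=0$.
\end{proof}

\subsection*{Proof of Lemma \ref{l.lower}}

For each word $\bw$, define a complex $\cF^\bw$ supported on $\cL^+$
by
\[
\cF^{\emptyset}=\nabla,\qquad \cF^{\bw+}=\sP\cF^\bw,\qquad
\cF^{\bw-}=\tau\sQ\cF^\bw .
\]
The maps $\tau\cG\to\cG$ give a morphism
$\cF^\bw\to\nabla*\cS(V_\bw)$. By Lemma \ref{l.parity}, both complexes
have parity $n(N-1)$, where $n$ is the length of $\bw$, and the
morphism is injective on costalks. Let $C_\bw\subset\Theta(V_\bw)$ be
the image of $(\cF^\bw)_\rho$. The recursion in Lemma
\ref{l.parity}(i), restricted to admissible $\gk\geq0$, counts walks.
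Thus
\begin{equation}\label{e.count}
\dim C_\bw=p(\bw).
\end{equation}

Given a matching of $\bw$ and a morphism $\bC\to V\otimes V^*$ for
each of its arcs, the tensor product is a morphism $\bC\to V_\bw$. Let
$\cA_\bw$ be the span of these morphisms. We claim that
\begin{equation}\label{e.span}
C_\bw\subset\eta(\cA_\bw).
\end{equation}
We use induction on the number of arcs of $\bw$. If there are none,
then either $\bw$ is empty and the claim is clear, or $p(\bw)=0$ and
$C_\bw=0$.

Otherwise write $\bw=\bu\,{+}{-}\,\bv$, and put
$\bw'=\bu\,{-}{+}\,\bv$ and $\bw''=\bu\bv$. Both words have fewer arcs
than $\bw$. Apply Lemma \ref{l.commute} to $\cF^\bu$, and compose with
the isomorphism $\sP\sQ\cF^\bu\cong\sQ\sP\cF^\bu$ induced by the flip
$V^*\otimes V\to V\otimes V^*$. The source is supported on $\cL^+$, so
the composite factors through $\tau\sQ\sP\cF^\bu$. We obtain a
morphism
\[
\cF^{\bu-+}\oplus\bigoplus_j\cF^\bu[-2j]\longrightarrow\cF^{\bu+-}
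\]
of Whittaker complexes of the same parity, which is surjective on all
costalks. By Lemma \ref{l.parity}(ii), it stays surjective on costalks
when we apply the functors $\sP$ and $\tau\sQ$ prescribed by $\bv$.
Take costalks at $\rho$. Since $\cS$ is monoidal and the maps
$\tau\cG\to\cG$ are natural, we find that
\[
C_\bw=\Theta(\phi)\,C_{\bw'}+\sum_j\Theta(\phi_j)\,C_{\bw''}.
\]
Here $\phi:V_{\bw'}\to V_\bw$ flips the two middle factors, and
$\phi_j:V_{\bw''}\to V_\bw$ inserts the flip of $c_j$ between $\bu$
and $\bv$.

Moving a $+$ to the left and a $-$ to the right takes arcs to arcs, so
$\phi\circ\cA_{\bw'}\subset\cA_\bw$. The two middle positions form an
arc of $\bw$, so $\phi_j\circ\cA_{\bw''}\subset\cA_\bw$. The claim
(\ref{e.span}) now follows from the induction hypothesis.

Finally, let $c:\bC\to V\otimes V^*$ be a morphism. The matrix
$c(\xi_0)$ commutes with the centralizer of $\xi_0$, so it is a
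polynomial in $\xi_0$. Evaluation at $\xi_0$ therefore maps $\cA_\bw$
onto $A_\bw(\xi_0)$. By Lemma \ref{l.factor}, $\eta$ factors through
this evaluation. Using (\ref{e.span}) and (\ref{e.count}),
\[
\dim A_\bw(\xi_0)\geq\dim\eta(\cA_\bw)\geq\dim C_\bw=p(\bw).
\]
This proves Lemma \ref{l.lower}, and completes the proof of Theorem
\ref{t.main}. \qed

\end{document}
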